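# Temporal Separators with Deadlines: Treewidth Three and a Dichotomy on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(s,z,\ell)$-Temporal Separator problem asks for a smallest set of vertices meeting every temporal $s$–$z$ path of travelling time at most $\ell$. Dondi and Lafond proved it NP-complete on graphs of pathwidth four and asked whether it is hard on graphs of treewidth three. We show that it is NP-complete, for $\ell=1$, on graphs that are simultaneously planar, of treewidth at most three and of pathwidth at most four. Both width bounds are optimal unless P = NP. We then determine its complexity on every minor-closed class of bounded genus. It is NP-complete if the class contains one of finitely many explicit families of planar graphs, and polynomial-time solvable otherwise. The same classification holds for strict temporal paths.

## 1 Introduction

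One measure of the robustness of a network is the number of vertices that must fail before a source $s$ is cut off from a target $z$. When connections follow a timetable, the network is a temporal graph, and only paths that respect time matter. Finding a minimum separator is then NP-hard [7], even on planar graphs [9]. Its complexity on other graph classes is studied in [4].

Harutyunyan, Koupayi and Pankratov [5] introduced $(s,z,\ell)$-Temporal Separator, in which only the paths that take time at most $\ell$ must be destroyed. They gave polynomial-time algorithms for graphs that become trees when $s$ and $z$ are deleted, and for graphs of branchwidth at most two (equivalently, treewidth at most two). Dondi and Lafond [2] showed that the problem is polynomial for pathwidth three and NP-complete for pathwidth four. Their hard instances are not planar, and their first open problem concerns treewidth three.

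In Section 3 we solve that problem, proving NP-completeness on planar graphs of treewidth at most three and pathwidth at most four (Theorem 4). The instances are chains of small gadgets, which we call necklaces, and we exhibit further necklaces on which the problem is hard. In Section 4 we prove that these account for all hardness in minor-closed classes of bounded genus: if such a class omits a member of each hard family, the problem is polynomial on it (Theorem 13). Section 2 contains the definitions, and the longer proofs are in the Appendix.

From [2] we take the use of timestamps as colours under a tight budget, and Rule 1 below. Jansen [6] used 2-SAT to hit explicitly listed paths in graphs of bounded cyclomatic number. One of our subroutines is in that spirit, and the other is a form of unit propagation for Horn formulas [3].

## 2 Preliminaries

A *temporal graph* $G=(V,E,\tau)$ has undirected temporal edges $(u,v,t)$ with $1\le t\le\tau$. Forgetting the timestamps gives its *underlying graph*, to which all graph restrictions refer. A *temporal path* is a path whose timestamps satisfy $t_1\le\dots\le t_h$. It is *strict* if these inequalities are strict. Its *travelling time* is $t_h-t_1+1$. A temporal $s$–$z$ path of travelling time at most $\ell$ is *forbidden*.

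**Problem ($(s,z,\ell)$-Temporal Separator).**
**Input:** a temporal graph $G$, nonadjacent vertices $s,z$, and a positive integer $\ell$.
**Output:** a smallest subset of $V\setminus\{s,z\}$ meeting every forbidden path.

In the strict variant, only strict paths are forbidden. In either variant, a forbidden path avoiding a given vertex set can be found in polynomial time, if one exists, by computing earliest arrival times for each starting time. In particular, the decision versions are in NP.

For $x\in\{s,z\}$, let $\bar x$ be the other terminal. A *bead* is one of the following gadgets, placed between two *joints* $u$ and $v$.

| Bead | Inner vertices | Edges |
|---|---|---|
| $\mathsf N$ | $a,b$ | $ua,\ av,\ ub,\ bv,\ sa,\ zb$ |
| $\mathsf D_x$ | $a,b$ | $ua,\ av,\ ub,\ bv,\ ab,\ xa$ |
| $\mathsf F_x$ | $a,b$ | $uv,\ ua,\ ab,\ bv,\ xa,\ xb$ |
| $\mathsf L_x$ | $a,b$ | $uv,\ ub,\ bv,\ ab,\ ua,\ xa$ |
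| $\mathsf R_x$ | $a,b$ | $uv,\ ub,\ bv,\ ab,\ va,\ xa$ |
| $\mathsf T_x$ | $a,b,c$ | $uv,\ ub,\ bc,\ cv,\ ab,\ ac,\ xa$ |

The *necklace* of a word $\beta_1\cdots\beta_n$ consists of $s$, $z$, joints $u_0,\dots,u_n$ adjacent to both $s$ and $z$, and a copy of $\beta_i$ between $u_{i-1}$ and $u_i$. The *hard families* are the following sequences of necklaces, indexed by $n\ge1$ and regarded as unlabelled graphs:

$$\mathsf N^n,\qquad \mathsf D_s^n,\qquad \alpha_s^n\beta_z^n\quad\text{for }\alpha,\beta\in\{\mathsf F,\mathsf L,\mathsf R,\mathsf T\},\ (\alpha,\beta)\ne(\mathsf F,\mathsf F).$$

Each member of a family is a minor of the next.

## 3 Planar graphs of treewidth 3

We reduce from SAT, assuming that no clause contains complementary literals. An instance is described by *layers*, which are subgraphs of a necklace, each with its own timestamp. For $\ell=1$, a separator is a set that disconnects $s$ from $z$ in every layer.

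**Choice layers.** For each bead and each of its two joints $w$, take as a layer an $s$–$z$ path whose internal vertices are $w$ and the inner vertices of the bead:

- for $\mathsf N$, take $s\,a\,w\,b\,z$;
- for $\mathsf D_x,\mathsf L_x,\mathsf R_x$, take $x\,a\,b\,w\,\bar x$;
- for $\mathsf F_x$, take $x\,b\,a\,u\,\bar x$ and $x\,a\,b\,v\,\bar x$;
- for $\mathsf T_x$, take $x\,a\,c\,b\,u\,\bar x$ and $x\,a\,b\,c\,v\,\bar x$.

**Lemma 1.** *In a necklace with $n$ beads, a set of at most $n$ nonterminal vertices cuts all choice layers if and only if it consists of one inner vertex from each bead.*

*Proof.* Such a set cuts all choice layers. Conversely, suppose that a set cutting them misses the inner vertices of exactly $j\ge1$ beads. It then contains all joints of these beads, at least $j+1$ vertices. Its size is at least $(n-j)+(j+1)>n$. ∎

**Clause layers.** For a formula with variables $p_1,\dots,p_n$, use the necklace $\mathsf D_s^n$. The layer of a clause $C$ contains $su_0$ and $u_nz$. In the $i$-th bead it contains the path $uav$ if $p_i\in C$, the path $ubv$ if $\neg p_i\in C$, and both paths otherwise.

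**Lemma 2.** *The necklace $\mathsf D_s^n$ is planar, has treewidth at most 3, and has pathwidth at most 4.*

*Proof.* Draw $u_0,b_1,u_1,\dots,b_n,u_n$ on a horizontal line. Put $a_i$ above $b_i$, put $s$ above everything, and put $z$ below. The edges can then be drawn without crossings.

For a tree decomposition, take the path of bags $\{s,z,u_{i-1},u_i\}$. Attach $\{s,u_{i-1},u_i,a_i\}$ to the $i$-th bag, and attach $\{u_{i-1},u_i,a_i,b_i\}$ to this new bag. For a path decomposition, list $\{s,z,u_{i-1},a_i,b_i\}$ and $\{s,z,a_i,b_i,u_i\}$ for $i=1,\dots,n$. ∎

**Lemma 3.** *The formula is satisfiable if and only if there is a separator of size at most $n$.*

*Proof.* By Lemma 1, the sets of this size that cut all choice layers correspond to assignments: $p_i$ is true if $a_i$ is deleted, and false if $b_i$ is deleted. No joint is deleted. Hence the layer of $C$ is cut exactly when some bead loses its only path in that layer, that is, when a literal of $C$ is true. ∎

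**Theorem 4.** *$(s,z,\ell)$-Temporal Separator is NP-complete for $\ell=1$ on planar graphs that have treewidth at most 3 and pathwidth at most 4.*

The reduction has three immediate variants.

- Multiplying the timestamps by $\ell$ gives the result for every fixed $\ell$.
- For strict paths, take $\ell=|V|$, keep each layer active for $\ell$ consecutive timestamps, and leave $\ell$ empty timestamps between layers.
- Subdividing each temporal edge separately gives every edge a single timestamp. The optimum is unchanged, since a subdivision vertex can be replaced by a nonterminal neighbour. The graph stays planar of treewidth at most 3, with pathwidth at most 5.

### The other hard families

**Theorem 5.** *For each hard family, the problem is NP-complete with $\ell=1$ on subgraphs of members of the family. So is the strict variant, with $\ell$ part of the input.*

*Proof.* For $\mathsf N^n$, the clause layers and Lemma 3 apply unchanged. Now consider $\alpha_s^n\beta_z^n$, with $n$ twice the number of variables, and include all choice layers. By symmetry, assume $\alpha\ne\mathsf F$. We ask for a separator of size at most $2n$, so Lemma 1 applies.

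Call a bead of type $\mathsf L$, $\mathsf R$ or $\mathsf T$ *closed* if its deleted vertex is not $a$. Its *detour* is $ubv$ for $\mathsf L$ and $\mathsf R$, and $ubcv$ for $\mathsf T$. Its *entry* is $xau$ for $\mathsf L$, $xav$ for $\mathsf R$, and the union of $xabu$ and $xacv$ for $\mathsf T$. The bead is closed exactly when its detour is cut, and also exactly when its entry still connects $x$ to a joint. A bead of type $\mathsf F$ has two entries, $xau$ and $xbv$, of which exactly one survives.

To *pair* an entry from $s$ with an entry from $z$, create a layer containing both entries and all edges between consecutive joints. This forbids both entries from surviving.

Give each literal its own bead as follows.

- If $\beta\ne\mathsf F$, give $p_i$ an $\alpha_s$-bead and $\neg p_i$ a $\beta_z$-bead, and pair their entries.
- If $\beta=\mathsf F$, give both literals $\alpha_s$-beads. Pair their entries, respectively, with the two entries of an $\mathsf F_z$-bead reserved for $p_i$.

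In both cases, these layers can be cut exactly when no two complementary literals have closed beads.

The layer of a clause consists of $su_0$, $u_{2n}z$, the detours of its literals' beads, and the edge $uv$ of every other bead. It is cut exactly when one of its literals has a closed bead. Thus a separator of size $2n$ exists exactly when the formula is satisfiable. Strict paths are handled as after Theorem 4. ∎

## 4 Graphs of bounded genus

Fix a minor-closed class $\mathcal C$ of graphs of Euler genus at most $g$ that contains no hard family entirely. Choose $q$ such that $\mathcal C$ omits the $q$-th member of every hard family. Constants in this section depend only on $g$ and $q$.

### 4.1 Strands and cells

We first apply two reduction rules.

**Rule 1.** Solve each component $H$ of $G-\{s,z\}$ separately.

Call the neighbours of $x\in\{s,z\}$ in $H$ its *$x$-ports*. A *port path* is a path of $H$, possibly a single vertex, from an $s$-port to a $z$-port. We must hit the family $\mathcal P$ of port paths that come from forbidden paths. We access $\mathcal P$ only through the polynomial-time *oracle* that finds a member avoiding a given set. Let $H^+\in\mathcal C$ be $H$ together with $s$ and $z$, each joined to its ports.

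**Rule 2.** If a component $K$ of $H-v$ has no $\bar x$-port, remove $K$ from $H$ and from all paths of $\mathcal P$. If $K$ had an $x$-port, make $v$ an $x$-port.

Every port path meeting $K$ has its $x$-end in $K$ and leaves $K$ through $v$. The rule therefore preserves the optimum and the oracle. It replaces $H^+$ by a minor. We assume from now on that neither rule applies.

A *strand* consists of distinct vertices $u_0,\dots,u_n$, again called *joints*, and connected subgraphs $B_1,\dots,B_n$ of $H$, called *pieces*, with the following properties.

- The vertices of $B_i$ are $u_{i-1}$, $u_i$, and *inner vertices*. Inner vertices belong to no other piece and have all their edges of $H$ in $B_i$.
- For $0<i<n$, every edge of $H$ at $u_i$ lies in $B_i$ or $B_{i+1}$.
- Each $B_i$ has two $u_{i-1}$–$u_i$ paths $Q_s,Q_z$ with no common inner vertex, such that all $x$-ports of $B_i$ lie on $Q_x$.

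**Lemma 6.** *One can compute in polynomial time $O(1)$ vertex-disjoint strands such that every minimum solution has $O(1)$ vertices outside them, and at most $2q+2$ inner vertices in each piece.*

The idea is that almost all members of a maximum family of disjoint port paths run side by side in a few discs. Excluding $\mathsf N^q$ forces frequent cut vertices in those discs.

We next describe the interior of a piece. Let $K\subseteq V(H)$ be connected with $N_H(K)=\{u,v\}$. A *crossing* of $K$ is a $u$–$v$ path with nonempty interior contained in $K$. We call $K$ an *$x$-cell* if it has an $x$-port, has no $\bar x$-port, and has a crossing containing all its ports.

An *exit* of a cell is a path from one of its ports to $u$ or $v$, with all other vertices in the cell. A port path meets a cell in at most one exit and at most one crossing. A *pivot* is a vertex of the cell that lies on every crossing.

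**Lemma 7.** *Let $K$ be a cell with pivots $m_1,\dots,m_r$, $r\ge1$, ordered along a crossing $Q$ that contains its ports. Put $m_0=u$ and $m_{r+1}=v$.*

1. *No edge other than $uv$ joins two nonconsecutive vertices $m_i,m_j$.*
2. *Each component of $K-\{m_1,\dots,m_r\}$ has neighbourhood $\{m_i,m_{i+1}\}$ for some $i$, called its index.*
3. *At most one component of each index contains a port, and such a component is a cell.*

The components in part 3 are the *subcells* of $K$. A cell is:

- *narrow* if it has a pivot and all its subcells are narrow;
- *flat* if all its ports are pivots;
- *rigid* if it is flat and has only one port.

A flat cell has no subcells, so it is narrow.

A piece is *two-sided* if it has inner ports of both kinds. If it has inner ports of only one kind $x$, the component of its inner vertices that contains the interior of $Q_x$ is an $x$-cell. We call it *the cell of the piece*.

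**Lemma 8.** *Each nonrigid $x$-cell of a piece can be assigned a type $\alpha$ in polynomial time, so that the piece together with $x$ has the bead $\alpha_x$ as a minor, with $x$ and the two joints keeping their roles. The type is $\mathsf D$ if the cell is not narrow, $\mathsf F$ if it is flat, and $\mathsf L$, $\mathsf R$ or $\mathsf T$ otherwise.*

The excluded necklaces limit which types can occur often.

**Lemma 9.** *There are a constant $c$ and a polynomial-time computable family of cells of pieces, called ordinary, with the following properties. Some minimum solution has at most $c$ vertices that are neither joints nor in ordinary cells. Moreover, either*

- **(A)** *all ordinary cells are flat, or*
- **(B)** *for some $x$, all ordinary $x$-cells are narrow and all ordinary $\bar x$-cells are rigid.*

### 4.2 The algorithm

We first solve the case in which we know which cells lose a vertex. Narrow cells have a best choice, in the following sense.

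**Lemma 10.** *Given a narrow cell $K$ and a nonempty set $Y\subseteq K$, one can find in polynomial time a vertex of $K$ that lies on every crossing meeting $Y$ and on every exit containing $Y$.*

**Lemma 11.** *Given a set $I$ of ordinary cells and an oracle for a family of port paths, one can in polynomial time select one vertex from each cell of $I$ so as to hit all the paths, or report that this is impossible.*

In case (A), each path imposes a 2-SAT clause. In case (B), Lemma 10 permits a Horn-type propagation.

It remains to find the cells that lose a vertex. Call joints and vertices of ordinary cells *allowed*. Guess the set $X_0$ of at most $c$ other vertices in the solution of Lemma 9, and let $\mathcal P'$ consist of the paths avoiding $X_0$. A port path meeting an ordinary cell contains a joint. We can therefore discard the guess unless every path of $\mathcal P'$ contains a joint.

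For $i<j$, the *arc* $(i,j)$ of a strand consists of the inner vertices of $B_{i+1},\dots,B_j$ and the joints $u_{i+1},\dots,u_{j-1}$. Let $f(i,j)$ be the minimum size of an allowed set hitting the paths of $\mathcal P'$ contained in this arc. Note that $f(i,i+1)=0$.

A *profile* of $(i,j)$ is a 0/1 vector $(d_{i+1},\dots,d_j)$ such that

$$f(k,l)\le d_{k+1}+\dots+d_l\le f(k,l)+1\qquad(i\le k<l<j).\tag{1}$$

**Lemma 12.**

1. *The arc $(i,j)$ has at most $2(j-i)$ profiles. They can be listed in polynomial time from the values of $f$ on shorter arcs.*
2. *Let $Z$ be an arc or $V(H)$. Among the minimum allowed sets hitting the paths of $\mathcal P'$ contained in $Z$, let $X$ have the most joints. If an arc $(i,j)\subseteq Z$ contains no joint of $X$, then the numbers of inner vertices that $X$ takes from its pieces form a profile.*

*Proof.* (1) Consider the prefixes of length $p<j-i$ that satisfy the inequalities (1) concerning them. Their vectors of partial sums lie in a translate of $\{0,1\}^p$, by the inequalities with $k=i$. Any two of these vectors are comparable coordinatewise. Otherwise their sums over some interval would differ by at least two, contradicting (1). They thus form a chain of at most $p+1$ vectors, and can be listed by extending one coordinate at a time. The last coordinate has two choices.

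(2) Let $(k,l)$ be a subarc of $(i,j)$, possibly the whole arc. Clearly $|X\cap(k,l)|\ge f(k,l)$. Suppose that $|X\cap(k,l)|\ge f(k,l)+2$. Replace this part of $X$ by $u_k$, $u_l$ and an optimal set for $(k,l)$. The result is feasible, and is either smaller or of equal size with more joints. This is a contradiction. Taking $l=k+1$ also shows that every entry is 0 or 1. ∎

To *try* a profile, apply Lemma 11 to the cells of the pieces with $d_k=1$. The attempt fails if one of those pieces has no ordinary cell.

**Algorithm 1.** For each guess $X_0$, do the following.

1. Compute $f(i,j)$ and a corresponding set for all arcs, in order of length. Take the best of the values $f(i,k)+1+f(k,j)$ for $i<k<j$, and of the sets found by trying each profile on the paths contained in $(i,j)$.
2. For each strand, guess whether the solution contains a joint. If so, guess the first and last such joints $u_i,u_j$. Take them and, if $i<j$, an optimal set for $(i,j)$.
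3. Each strand now leaves the arc $(0,n)$, or at most two arcs $(0,i)$ and $(j,n)$. Try every combination of profiles of these arcs, jointly, on the paths not yet hit.

Return the smallest solution found, including $X_0$.

**Theorem 13.** *Let $\mathcal C$ be a minor-closed class of bounded Euler genus. If $\mathcal C$ contains every member of some hard family, then $(s,z,\ell)$-Temporal Separator is NP-complete on $\mathcal C$, even for $\ell=1$. Otherwise it is solvable on $\mathcal C$ in polynomial time, with $\ell$ part of the input. The same dichotomy holds for the strict variant with $\ell$ part of the input.*

*Proof.* Hardness is Theorem 5. In the other case, run Algorithm 1. Every set it produces is feasible for the corresponding subproblem.

For step 1, consider an optimal set for $(i,j)$ with the most joints. If it contains $u_k$, its size is at least $f(i,k)+1+f(k,j)$. If it contains no joint, Lemma 12 shows that its profile is tried, and Lemma 11 finds a set of the same size. Hence $f$ is computed correctly.

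For the correct $X_0$, consider an optimal allowed set for $\mathcal P'$ with the most joints, and the corresponding guesses in step 2. A path that meets $(i,j)$ and avoids $u_i,u_j$ is contained in $(i,j)$. So any optimal set for that arc may be used there. By Lemma 12, step 3 tries the profiles of the remaining arcs. Lemma 11 then completes a minimum solution.

There are polynomially many guesses and combinations of profiles, because $c$ and the number of strands are constant. Timestamps are used only by the oracle, so the proof also covers strict paths. ∎

**Corollary 14.** *The problem is polynomial-time solvable on graphs of bounded genus and bounded feedback vertex number.*

*Proof.* This class is minor-closed. Every bead contains a cycle avoiding $s$ and $z$, so each hard family has members with arbitrarily many disjoint cycles. ∎

**Conclusion.** Theorem 13 leaves open the minor-closed classes of unbounded genus. The present list cannot suffice there unless P = NP: the hard instances of [2] become forests after deleting three vertices, so they have no long necklace as a minor. Two questions remain. (1) Does a longer list give a dichotomy for all minor-closed classes? (2) Can the exponent of the running time in Theorem 13 be made independent of the class?

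## Appendix

### Proof of Lemma 6

For every fixed surface, an embedding can be found in polynomial time whenever one exists [8]. Embed $H^+$ in a surface of Euler genus at most $g$. Compute a maximum family $P_1,\dots,P_k$ of disjoint port paths. If $k\le2$, Menger's theorem bounds the optimum by two, and no strands are needed. Assume $k\ge3$.

**Finding discs.** Extend the paths to $s$ and $z$, and regard their union as an embedded multigraph with two vertices and $k$ edges. For a region $R$ of its complement, let $\lambda(R)$ be its total boundary length and $\chi(R)$ its Euler characteristic. Euler's formula gives

$$\sum_R\big(\lambda(R)/2-\chi(R)\big)\le g.$$

A *digon* is a disc region of length two, and contributes zero. Every other region contributes at least $\lambda(R)/4$. Mark $P_1$, $P_2$, and every path bordering a region that is not a digon. At most $4g+2$ paths are marked.

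Glue digons along unmarked paths. This gives at most $4g+2$ *runs*, each a disc bounded by two distinct marked paths. Indeed, a run that closed up would fill the surface while containing at most one marked path.

Call a digon *linked* if its two port paths are joined by a path of $H$ within its closure. A run has at most one unlinked digon. Otherwise the paths between two such digons would be disconnected in $H$ from the marked paths. Discard the unlinked digons. At most $8g+4$ runs remain, and the part of $H$ in each is connected. All but $O(g+1)$ of the paths $P_j$ are interior to these runs.

**Finding a strand in a run.** Draw the run in the plane. Contract its two boundary port paths to vertices $p',p''$, and add an auxiliary edge $e=p'p''$ outside the disc. After removing $s$ and $z$, let $B$ be the block containing $e$. It contains a cycle through $e$. The terminals lie in the two faces of $B$ incident with $e$. Let $C_s,C_z$ be their boundary cycles. Every $x$-port of $B$ lies on $C_x$.

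A component outside $B$ attaches to $B$ at one vertex and lies in one face of $B$. It therefore lacks ports of one kind. Since Rule 2 does not apply, it attaches at $p'$ or $p''$.

Through each common vertex of $C_s$ and $C_z$, draw a curve from $s$ to $z$ within the two faces, so that these curves are internally disjoint. They order the common vertices as $p'=u_0,u_1,\dots,u_n=p''$ and divide $B-e$ into parts $B_1,\dots,B_n$. The portions of $C_s,C_z$ in each part serve as $Q_s,Q_z$. If $n\ge3$, output $B_2,\dots,B_{n-1}$ as a strand. Strands from different runs lie in disjoint open discs.

**Bounding one piece.** We claim that the inner vertices of any $B_i$ contain at most $2q$ disjoint port paths. Suppose they contain $R_1,\dots,R_{2q+1}$. Number these by the order of their first vertices $r_j$ along $Q_s$, and extend them to $s$ and $z$. For even $j$, the paths $R_{j-1}$ and $R_{j+1}$ bound an open disc $\Delta_j$ that contains the port path $R_j$ and no joint.

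Walk along $Q_s$ from $r_j$ towards $r_{j+1}$, and let $y$ be the first vertex met on $R_{j-1}\cup R_{j+1}$. Suppose that $y\in R_{j-1}$. Close the subpath from $r_{j-1}$ to $y$ by a curve through $s$ in its face. The resulting closed curve separates $r_j$ from $r_{j+1}$. But these two vertices are joined through $R_j$, $z$ and $R_{j+1}$ without meeting it. Hence $y\in R_{j+1}$.

The same argument applies in the other direction. Thus $\Delta_j$ contains a subpath of $C_s$ that includes $r_j$ and is adjacent to both $R_{j-1}$ and $R_{j+1}$. It likewise contains such a subpath of $C_z$, including a $z$-port. The two subpaths are disjoint because $\Delta_j$ contains no joint. Contracting them and the odd-numbered port paths gives $\mathsf N^q$ as a minor of $H^+$. This proves the claim.

By Menger's theorem, at most $2q$ inner vertices and the two joints hit every port path meeting a piece of a strand. A minimum solution therefore has at most $2q+2$ inner vertices in that piece.

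**Bounding the outside.** Consider a path $P_j$ that is interior to a run but not contained in its strand. It contains $u_1$ or $u_{n-1}$, or lies among the inner vertices of $B_1$ or $B_n$. There are at most $4q+2$ such paths per run. So the number $k_0$ of paths $P_j$ not contained in a strand is $O(1)$.

By maximality of the family, at most $k_0$ disjoint port paths avoid all strands. Hence at most $k_0$ vertices, together with the end joints of the strands, hit every port path that has a vertex outside the strands. This bounds the number of outside vertices in a minimum solution. ∎

### Proof of Lemma 7

Suppose that a component, or an edge other than $uv$, connects $m_i$ to $m_j$ with $j\ge i+2$. Together with $Q[u,m_i]$ and $Q[m_j,v]$, it yields a crossing avoiding $m_{i+1}$. This is impossible. Part 1 follows, and each component has its neighbourhood contained in some $\{m_i,m_{i+1}\}$.

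A component without ports has two neighbours, since Rule 2 does not apply. A component with a port meets $Q$, so it contains the interior of some segment $Q[m_i,m_{i+1}]$. It meets only one such segment, because it has at most two neighbours. That segment is a crossing of the component and contains all its ports. Parts 2 and 3 follow. ∎

### Proof of Lemma 8

Let $K$ be the cell of the piece, and let $Q=Q_x$.

Suppose first that $K$ has no pivot. By Menger's theorem it has two crossings with disjoint interiors. Extend those interiors to a partition of $K$ into two connected sets. The sets are adjacent, and one contains a port. Contracting them gives $\mathsf D_x$.

If $K$ has a pivot but is not narrow, some subcell, say of index $i$, is not narrow. By induction it yields $\mathsf D_x$ between $m_i$ and $m_{i+1}$. Contracting $Q[u,m_i]$ and $Q[m_{i+1},v]$ gives $\mathsf D_x$ between $u$ and $v$.

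Now let $K$ be narrow. The path $Q_{\bar x}$ avoids $K$, since otherwise it would be a crossing internally disjoint from $Q$. Contract it to the edge $uv$. If $K$ is flat but not rigid, split the interior of $Q$ between two ports and contract each part. This gives $\mathsf F_x$.

Otherwise $K$ has a subcell $M$, say of index $i$. Take a pivot $y$ of $M$. It is not a pivot of $K$, so some crossing of $K$ avoids it. By Lemma 7, the part of this crossing between $m_i$ and $m_{i+1}$ is an edge, or runs through a component of index $i$ other than $M$. Contract this part to an edge, and contract $M$ to $a$. Finally, contract each nonempty subpath among $Q[u,m_i]-u$ and $Q[m_{i+1},v]-v$ to a vertex. We obtain $\mathsf L_x$ if $i=0$, $\mathsf R_x$ if $i=r$, and $\mathsf T_x$ otherwise. ∎

### Proof of Lemma 9

A strand has at most $2q$ two-sided pieces. Otherwise take $2q+1$ of them in order. In each even-numbered one, $Q_s$ and $Q_z$ yield the bead $\mathsf N$. Each remaining portion of the strand is connected and has ports of both kinds. Contracting these portions gives $\mathsf N^q$.

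An *$x$-stretch* is a maximal sequence of consecutive pieces with no $\bar x$-port among their inner vertices or the joints between them. Every port path meeting an $x$-stretch contains one of its two end joints. A minimum solution therefore has at most two vertices strictly between those joints. By maximality, an $\bar x$-port lies between any two $x$-stretches of a strand, possibly at an end joint.

Call $(\alpha,x)$ *frequent* if, in some strand, at least $4q+2$ different $x$-stretches contain a piece whose cell is an $x$-cell of type $\alpha$. Take any $2q+1$ such pieces from different stretches, and apply Lemma 8 to the even-numbered ones. Each remaining portion of the strand contains an $x$-port, from an odd-numbered piece, and an $\bar x$-port, from a gap between stretches. Contracting these portions gives $\alpha_x^q$. In particular, $(\mathsf D,x)$ is not frequent.

Suppose that $(\alpha,s)$ and $(\beta,z)$ are both frequent.

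- If the witnesses lie in one strand, then $2q+1$ witnesses of one kind precede $2q+1$ of the other kind.
- If they lie in different strands, a shortest path of $H$ between those strands joins two end joints and concatenates the strands. Reversing a strand only exchanges $\mathsf L$ and $\mathsf R$.

In both cases, the contractions above produce a necklace with $q$ beads of one kind followed by $q$ of the other. Unless $\alpha=\beta=\mathsf F$, this is the $q$-th member of a hard family, possibly after exchanging $s$ and $z$.

Thus either all frequent pairs have type $\mathsf F$, or they all have the same terminal. Declare the cell of a piece ordinary if it is rigid or its pair is frequent. Then (A) or (B) holds.

Take a minimum solution. Suppose it contains an inner vertex of a piece that is not two-sided, and this vertex is not in the cell of the piece. The vertex then lies in a component of inner vertices without ports. Every port path through it contains both joints, so we can replace it by a joint.

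After these replacements, each vertex of the solution that is neither a joint nor in an ordinary cell lies outside the strands, in a two-sided piece, or in a cell whose pair is not frequent. Lemma 6 bounds the number of vertices of the first two kinds. Those of the third kind lie in $O(1)$ stretches, with at most two in each. ∎

### Proof of Lemma 10

We use induction on $|K|$. A pivot lies on every crossing, so in the first three cases only exits need checking.

1. If $Y$ contains a pivot, take it.
2. Suppose $Y$ meets a component of index $i$ without ports. Every exit meeting that component contains $m_i$ and $m_{i+1}$. Take one of these that is a pivot.
3. Suppose $Y$ meets subcells of indices $i<j$. By Lemma 7, every path in $K$ between them contains $m_j$. Take $m_j$.
4. Otherwise $Y$ lies in one subcell $M$. Take the vertex $y$ given by induction for $M$ and $Y$.

In case 4, a crossing of $K$ that meets $Y$ contains a crossing of $M$ that meets $Y$, and hence contains $y$. An exit of $K$ that contains $Y$ meets $M$ in at most one crossing and one exit of $M$. Either that crossing meets $Y$, or that exit contains $Y$. In both cases the path contains $y$. ∎

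### Proof of Lemma 11

**Case (A).** In a flat cell, a vertex that is not a pivot lies in a component without ports. Every port path through it contains both neighbours of that component, and at least one of them is a pivot. So we may select only pivots.

By Lemma 7, the pivots on an exit form a prefix or a suffix of $m_1,\dots,m_r$. Encode the choice in each cell by Boolean variables meaning "the selected index is at most $p$", with implications between consecutive variables.

Solve the current 2-SAT formula [1], and report failure if it is unsatisfiable. Otherwise ask the oracle for a path $P$ avoiding the selected vertices. If there is none, we are done.

Such a path contains no crossing of a cell of $I$, since a crossing contains all pivots. It therefore meets these cells in at most two exits, one at each end. The requirement to hit $P$ is a clause with at most two literals, and the current assignment violates it. Add this clause and repeat. There are only polynomially many such clauses.

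**Case (B).** In each $\bar x$-cell of $I$, select its unique port. This loses nothing, since every port path meeting a rigid cell contains its port.

For each $x$-cell $K\in I$, maintain a list of exits that every valid selection must hit within $K$. Let $Y_K$ be the set of vertices of $K$ on all listed exits. Initially $Y_K=K$. If some $Y_K$ is empty, report failure. Otherwise select the vertex $y_K$ given by Lemma 10 for $Y_K$. It lies on all listed exits, so $y_K\in Y_K$.

If the oracle finds no path avoiding the selection, we are done. Otherwise let $P$ be such a path. It avoids the $\bar x$-cells of $I$. By the choice of $y_K$, any crossing of an $x$-cell $K\in I$ on $P$ avoids all of $Y_K$.

Consequently, a valid selection can hit $P$ only in an exit of the cell $K\in I$ containing the $x$-end of $P$. If there is no such cell, report failure. Otherwise add this exit to the list of $K$ and repeat. This removes $y_K$ from $Y_K$, so there are at most $|V(H)|$ such updates. ∎
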